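# What Markov Strategies Guarantee in Mean-Payoff Stochastic Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider finite zero-sum stochastic games with the long-run average payoff. A Markov strategy sees only the current state and the stage number. Such strategies can be strictly better than stationary ones and strictly worse than general ones. We determine what they guarantee in every game: it is what one stationary strategy can guarantee on an arbitrarily long multiplicative interval of small discount rates. Adding finite public memory does not improve this guarantee. For rational games it is an algebraic number, and one can decide in polynomial space whether it equals the value.

## 1 Introduction

A stochastic game is played by two players on a finite set of states. At each stage they choose actions simultaneously. The state and the actions determine a reward and the distribution of the next state. Player 1 wants the long-run average reward to be large, and Player 2 wants it to be small.

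The discounted version of these games has stationary optimal strategies [15]. Its value converges as the discount rate vanishes [1], and the limit $v$ is the value of the long-run average game [11]. However, approaching $v$ may require remembering the past. The Big Match has value $1/2$ [2], yet a player who knows only the state and the time guarantees only $0$.

Flesch, Thuijsman and Vrieze [7] called the best payoff guaranteed by Markov strategies the *Markov utility*. They showed that it can exceed its stationary counterpart, and gave conditions under which the two coincide. Other special cases are understood. Markov strategies attain the value whenever optimal strategies exist [6], and they suffice for obtaining the maximal reward almost surely [4]. More recently, Hansen, Ibsen-Jensen and Neyman [10] proved that a clock together with finite public memory is still worthless in the Big Match.

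These works leave open what the Markov utility is in an arbitrary game. To our knowledge no formula was known, nor was it known to be computable, nor whether finite public memory can improve it. We answer these three questions. Below, $g_\mu(X)$ is the $\mu$-discounted payoff guaranteed by a stationary strategy $X$.

| Strategies of Player 1 | Big Match | Arbitrary game |
|---|---|---|
| stationary | $0$ | $\sup_X\lim_{\mu\to0}g_\mu(X)$ |
| finitely many mixed actions overall | $0$ | as for stationary strategies [8] |
| Markov | $0$ | $m$ (this paper) |
| clock and finite public memory | $0$ [10] | $m$ (this paper) |
| arbitrary | $1/2$ [2] | $\lim_{\mu\to0}\sup_X g_\mu(X)$ [11] |

**Theorem 1.** *The Markov utility of every finite stochastic game is*
$$m(s)=\lim_{K\to\infty}\ \lim_{\lambda\to0}\ \sup_{X}\ \inf_{\mu\in[\lambda,K\lambda]}g_\mu(X)(s).$$
*No strategy of bounded width guarantees more.*

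A strategy has *bounded width* if the number of distinct mixed actions that it may use at a given stage is bounded. These mixed actions may change from stage to stage, and the choice among them may depend on the whole history. Strategies with a clock and finite public memory have bounded width.

The precise statement is Theorem 9, and Subsection 5.1 outlines its proof. Section 6 gives the algorithmic consequences.

Several tools come from earlier work. The semi-algebraic method is due to Bewley and Kohlberg [1]. Our estimates with a varying discount rate follow Mertens and Neyman [11], and Markov strategies that run through a family of stationary ones appear in [6]. Coulomb [5] and Rosenberg, Solan and Vieille [14] treat imperfect monitoring through auxiliary games with modified stage payoffs, and we also modify the stage payoff. Our new ingredients are a local penalty that depends on the unknown solution itself, and a random choice of its parameters.

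## 2 Preliminaries

For a finite set $I$, we write $\Delta(I)$ for the set of probability distributions on $I$. Vectors are compared coordinatewise, and $\|\cdot\|$ is the maximum norm.

A set is *semi-algebraic* if it is a finite Boolean combination of sets given by polynomial inequalities. A function is semi-algebraic if its graph is. We use the following standard facts [3, 16].

**Fact 2.**

1. Sets defined by first-order formulas over the reals are semi-algebraic. If the formula has rational coefficients, the defining polynomials can be taken rational.
2. A semi-algebraic family of non-empty sets has a semi-algebraic selection.
3. A semi-algebraic function of one variable $t$ is monotone for large $t$. As $t\to\infty$, it is either eventually zero or equivalent to $Ct^\alpha$ with $C\ne0$ and $\alpha\in\mathbb Q$.

## 3 Stochastic games, discounted guarantees

### 3.1 Games and strategies

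**Definition 3 (Stochastic game).** A game consists of a set $S$ of $n$ states, finite action sets $A$ and $B$, rewards $r:S\times A\times B\to[0,1]$, and transitions $p:S\times A\times B\to\Delta(S)$.

We fix a game and let $p_{\min}$ be its least positive transition probability. For $x\in\Delta(A)$, $b\in B$ and $f\in\mathbb R^S$, put
$$r_s(x,b)=\sum_a x(a)\,r(s,a,b),\qquad P_s(x,b)f=\sum_{a,s'}x(a)\,p(s'\mid s,a,b)\,f(s').$$

Stages are numbered from $0$. A strategy maps histories to mixed actions. We write $\sigma$ and $\tau$ for strategies of Players 1 and 2. At stage $t$, the state is $s_t$, the mixed action of Player 1 is $x_t$, and the reward is $r_t$. Let
$$\bar r_T=\frac1T\sum_{t<T}r_t,\qquad \gamma_T(s,\sigma,\tau)=\mathbb E_{s,\sigma,\tau}[\bar r_T].$$
A strategy is *Markov* if $x_t$ depends only on $(t,s_t)$, and *stationary* if it depends only on $s_t$. The Markov utility at $s$ is the supremum over Markov $\sigma$ of $\inf_\tau\liminf_T\gamma_T(s,\sigma,\tau)$.

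We also allow $\sigma$ to keep a randomly updated memory, provided that it is *public*. This means that the memory is part of the history seen by both players, so that Player 2 always knows $x_t$.

**Definition 4 (Width).** Let $\mathcal X_t$ be the set of mixed actions that $\sigma$ uses at stage $t$, over all histories and initial states. The *width* of $\sigma$ is $\sup_t|\mathcal X_t|$.

A Markov strategy has width at most $n$. A strategy with a clock and $k$ public memory states, as in [10], has width at most $kn$.

### 3.2 Discounted guarantees of stationary strategies

For a stationary strategy $X=(x_s)_{s\in S}$ and $\mu\in(0,1]$, let
$$g_\mu(X)(s)=\inf_\tau\ \mathbb E_{s,X,\tau}\sum_{t\ge0}\mu(1-\mu)^t r_t .$$
This is the value of a discounted Markov decision process, so the following holds [12].

**Fact 5.** The infimum is attained by a pure stationary $\tau$. Moreover, $g_\mu(X)$ is the greatest $f\in\mathbb R^S$ such that
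$$f(s)\le\mu\, r_s(x_s,b)+(1-\mu)P_s(x_s,b)f\qquad\text{for all } s\in S,\ b\in B.\tag{1}$$

## 4 The main theorem

**Definition 6.** For $K\ge1$ and $0<\lambda\le1/K$, let
$$F(K,\lambda)(s)=\sup_X\inf_{\mu\in[\lambda,K\lambda]}g_\mu(X)(s),\qquad m(s)=\lim_{K\to\infty}\lim_{\lambda\to0}F(K,\lambda)(s).$$

The inner limit exists by Fact 2, and it is non-increasing in $K$. For $K=1$ it is the value $v(s)$.

**Example 7.** In the Big Match, Player 2 picks $j\in\{0,1\}$. Player 1 either continues and receives $j$, or stops and receives $1-j$ from then on. Suppose that she stops with probability $y<1$, and let $z=y/(1-y)$. The two pure stationary replies give $z/(z+\mu)$ and $\mu/(z+\mu)$. The best choice on $[\lambda,K\lambda]$ is $z=\lambda\sqrt K$. Hence $F(K,\lambda)=1/(1+\sqrt K)$ and $m=0$.

**Example 8.** Here is a small instance of the separation found in [7]. There are states $1$ and $2$, and absorbing states *win* and *lose* with rewards $1$ and $0$. In states $1$ and $2$, Player 1 hides or runs, and Player 2 waits or throws.

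- Waiting gives reward $0$. Hiding then keeps the state, and running leads to *win*.
- Throwing gives reward $1$. Hiding then leads to state $1$. Running leads from state $1$ to state $2$, and from state $2$ to *lose*.

Stationary strategies guarantee only $0$ from state $1$. If Player 1 runs with positive probability in both states, Player 2 always throws. Otherwise he throws until the play is in a state where she never runs, and waits there.

Now let her run with probability $y=\lambda^{2/3}$ in both states. The expected number of waiting stages is at most $1/y$, and the probability of being in *lose* at stage $t$ is at most $ty^2$. So $g_\mu\ge1-\mu/y-y^2/\mu\ge 1-(K+1)\lambda^{1/3}$ on $[\lambda,K\lambda]$, and $m=1$ at state $1$.

**Theorem 9.**

1. *For every $\varepsilon>0$ there are a Markov strategy $\sigma$ and an integer $T_\varepsilon$ such that, for all $s$, $\tau$ and $T\ge T_\varepsilon$,*
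$$\gamma_T(s,\sigma,\tau)\ge m(s)-\varepsilon\qquad\text{and}\qquad \mathbb E_{s,\sigma,\tau}\big[\liminf_{t}\bar r_t\big]\ge m(s)-\varepsilon .$$
2. *For every $\sigma$ of bounded width, every $s$ and every infinite set $\mathcal T$ of horizons,*
$$\inf_\tau\ \liminf_{T\in\mathcal T}\ \gamma_T(s,\sigma,\tau)\le m(s).$$

**Remark 10.** By Fatou's lemma, $m$ is therefore the answer for three criteria: the uniform one, the lower limit of expected averages, and the expected lower limit. Since $\mathcal T$ is arbitrary, item 2 also gives $\limsup_T\inf_\tau\gamma_T(s,\sigma,\tau)\le m(s)$.

For the Big Match, [10] obtains in addition a single reply that works for all large horizons. We do not claim this for general games. The theorem fails for private memory, since a clock and one private bit suffice in the Big Match [9].

We reduce the theorem to two statements about vectors.

**Definition 11 (Stable vector).** A vector $c\in\mathbb R^S$ is *stable* if, for every $K>1$, there are $\lambda\in(0,K^{-2}]$ and a stationary $X$ such that $g_\mu(X)\ge c-1/K$ for all $\mu\in[\lambda,K\lambda]$.

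By Definition 6, every stable vector is at most $m$. Also, the vector equal to $m(s)$ at one state $s$ and to $0$ elsewhere is stable.

**Proposition 12.** *If $c$ is stable, then item 1 of Theorem 9 holds with $c$ in place of $m$.*

**Proposition 13.** *If $\sigma$ has bounded width and $\mathcal T$ is infinite, then the vector $c(s)=\inf_\tau\liminf_{T\in\mathcal T}\gamma_T(s,\sigma,\tau)$ is stable.*

*Proof of Theorem 9.* Item 2 follows from Proposition 13, because stable vectors are at most $m$.

For item 1, Proposition 12 gives for each $s$ a Markov strategy $\sigma_s$ that guarantees $m(s)-\varepsilon/2$ from $s$. The strategy that follows $\sigma_{s_0}$ has width at most $n^2$. By Proposition 13, some stable vector is at least $m-\varepsilon/2$. We conclude by applying Proposition 12 to that vector. ∎

## 5 The proof

### 5.1 Overview of the proof

For Proposition 12, Player 1 uses at stage $t$ a stationary strategy that is good at two discount rates, of orders $t^{-1-\delta}$ and $t^{-1+\delta}$. The smaller rate is summable, so her prospects deteriorate only slightly over the whole play. The larger rate corresponds to a horizon $o(t)$, so these prospects turn into rewards in time. The details are in Appendix C.

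Proposition 13 is the harder part. Let $u$ be an unnormalized discounted value vector. Suppose that an action has probability $y$ and can change $u$ by a large amount $d$. There are three regimes.

- If $yd$ is tiny, this change is negligible.
- If $yd$ is huge, it dominates the stage reward.
- If $yd$ is of moderate size, it can be traded against the stage reward, and the trade breaks when the discount rate moves. This is what happens in Example 7.

We charge Player 1 a penalty in the third regime, and proceed in three steps.

1. A solution of the penalized Shapley equation yields a stationary strategy that is good on a whole interval of discount rates (Lemma 15).
2. If the parameters of the penalty are drawn at random in a suitable way, every fixed mixed action has a small expected penalty (Lemma 16).
3. Hence a strategy of bounded width pays little penalty for some choice of parameters. Player 2 uses the corresponding solution to hold its payoff down.

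Step 1 needs a clear separation between small and large differences of $u$. But $u$ depends on the threshold that defines "large", and one of its differences could sit exactly there. We therefore use $n^2$ thresholds at once, so that some interval between consecutive thresholds contains no difference.

### 5.2 The local penalty

For the rest of this section, fix $K>1$ and let
$$N=n^2,\qquad \eta=\frac1{10nK},\qquad L=\frac{12K|A|}{\eta\,p_{\min}}.$$

**Definition 14 (Ladder and penalty).** Given $G=(G_1,\dots,G_N)$, put $G_0=1$ and $R_i=LG_{i-1}$. We call $G$ a *ladder* if $G_i\ge4R_i$ for all $1\le i\le N$. For $y\in[0,1]$ and $d\ge0$, let
$$\chi_i(y,d)=\max\Big\{0,\ \min\Big\{1,\ \frac{2d}{G_i}-1,\ 2R_iyd-1,\ 2-\frac{yd}{R_i}\Big\}\Big\}.$$
The *penalty* of $x\in\Delta(A)$ at $u\in\mathbb R^S$ is
$$\operatorname{pen}_G(x,u)=\sum_{i=1}^N R_i\max_{a,s,s'}\chi_i\big(x(a),\,|u(s)-u(s')|\big).$$

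The function $\chi_i$ is continuous and semi-algebraic, takes values in $[0,1]$, and satisfies
$$d\ge G_i\ \text{ and }\ \tfrac1{R_i}\le yd\le R_i\quad\Longrightarrow\quad\chi_i(y,d)=1,\tag{2}$$
$$\chi_i(y,d)>0\quad\Longrightarrow\quad d>\tfrac{G_i}2\ \text{ and }\ \tfrac1{2R_i}<yd<2R_i.\tag{3}$$
By (3) and $G_i\ge4R_i$, pure actions have no penalty.

For $\Lambda\ge1$, consider the equation
$$u(s)=\max_{x\in\Delta(A)}\Big\{\min_{b\in B}\big[r_s(x,b)+(1-\tfrac1\Lambda)P_s(x,b)u\big]-\operatorname{pen}_G(x,u)\Big\}\qquad(s\in S).\tag{4}$$
The right-hand side is continuous in $u$. It maps $[0,\Lambda]^S$ into itself, since penalties are non-negative and vanish on pure actions. By Brouwer's theorem, (4) has a solution in $[0,\Lambda]^S$. By Fact 2, we can fix a solution $u(G,\Lambda)$ that is semi-algebraic in $(G,\Lambda)$, and the limit
$$w_G=\lim_{\Lambda\to\infty}u(G,\Lambda)/\Lambda\ \in[0,1]^S$$
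exists. We do not need the solution to be unique.

**Lemma 15** (Proof in Appendix A). *Let $G$ be a ladder and $\Lambda\ge KG_N/\eta$. Let $X$ attain the maxima in (4) for $u=u(G,\Lambda)$. Then*
$$g_\mu(X)\ge\frac u\Lambda-\frac1{2K}\qquad\text{for all }\mu\in[1/\Lambda,\,K/\Lambda].$$

### 5.3 Choosing the parameters at random

Only large differences of $u$ can trigger a penalty. Each such difference grows with one of the parameters $G_1,\dots,G_N,\Lambda$. Spreading out that parameter makes the product of the difference with a fixed probability unlikely to be of moderate size.

**Lemma 16** (Proof in Appendix B). *For every $\delta>0$ there are a finitely supported distribution $\nu$ on ladders, a finite set $\Xi\subset[1,\infty)$ and a number $\Lambda_0$ with the following property. If $G\sim\nu$, and $\xi$ is independent of $G$ and uniform in $\Xi$, then*
$$\mathbb E\big[\operatorname{pen}_G\big(x,u(G,\xi\Lambda)\big)\big]\le\delta\qquad\text{for all }x\in\Delta(A)\text{ and }\Lambda\ge\Lambda_0 .$$

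### 5.4 The reply of Player 2

*Proof of Proposition 13.* Let $M$ be the width of $\sigma$ and let $\varepsilon=1/(40K)$. Apply Lemma 16 with $\delta=\varepsilon/M$, and let $Z=\max\Xi$.

**Selecting a ladder.** For $\kappa\in(0,\varepsilon]$ and $T\in\mathcal T$, call a ladder $G$ *$(\kappa,T)$-cheap* if some $\Lambda\in[T/\kappa,\,ZT/\kappa]$ satisfies
$$\sum_{t<T}\ \sum_{x\in\mathcal X_t}\operatorname{pen}_G\big(x,u(G,\Lambda)\big)\le\varepsilon T.\tag{5}$$
This sum has at most $MT$ terms. By Lemma 16, whenever $T/\kappa\ge\Lambda_0$, some ladder in the support of $\nu$ is $(\kappa,T)$-cheap.

The support is finite. So for each $\kappa$, one ladder is cheap for infinitely many $T\in\mathcal T$. Again by finiteness, one ladder $G$ has this property for arbitrarily small $\kappa$. Fix this $G$, and such values $\kappa_1,\kappa_2,\dots$ with $\sum_l\kappa_l\le\varepsilon$. Let $w=w_G$. These choices do not depend on the initial state.

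We show that $c(s)\le w(s)+10\varepsilon$ for every initial state $s$.

**Defining the reply.** We define $\tau$ on consecutive windows $[T_{k-1},T_k)$, with $T_0=0$. Write $y_k=\mathbb E[w(s_{T_k})]$ and $\gamma_T=\gamma_T(s,\sigma,\tau)$. Call window $k$ *low* if $\gamma_{T_k}\le y_{k-1}+8\varepsilon$. These are deterministic quantities, which depend only on $\tau$ before stage $T_k$.

Suppose that $k-1$ windows are defined and that $l-1$ of them are low. Let $\kappa=\kappa_l$. Choose $T=T_k\in\mathcal T$ such that $G$ is $(\kappa,T)$-cheap, with witness $\Lambda$, and put $u=u(G,\Lambda)$. We take $T$ so large that
$$T_{k-1}<\varepsilon T\qquad\text{and}\qquad\|u/\Lambda-w\|\le\varepsilon\kappa/Z .$$
Let $\theta=T/\Lambda\in[\kappa/Z,\kappa]$, so that $\|u/\Lambda-w\|\le\varepsilon\theta$. At each stage $t$ of the window, Player 2 plays an action $b$ such that
$$r_{s_t}(x_t,b)+(1-\tfrac1\Lambda)P_{s_t}(x_t,b)u\le u(s_t)+\operatorname{pen}_G(x_t,u).$$
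Such an action exists by (4).

**One window.** Let $z_t=\mathbb E[u(s_t)]/\Lambda\in[0,1]$ and $\pi_t=\mathbb E[\operatorname{pen}_G(x_t,u)]$. Taking expectations gives
$$z_{t+1}-z_t\le\tfrac1\Lambda\big(z_{t+1}-\mathbb E[r_t]+\pi_t\big).\tag{6}$$
By (5), the $\pi_t$ sum to at most $\varepsilon T$ over the window. Hence, for $T_{k-1}\le t\le T$,
$$z_t\le z_{T_{k-1}}+\theta(1+\varepsilon)\le y_{k-1}+3\varepsilon .$$
The expected rewards in the window sum to at least $T\gamma_T-\varepsilon T$. Summing (6) therefore gives $z_T-z_{T_{k-1}}\le\theta(y_{k-1}+5\varepsilon-\gamma_T)$. Replacing $u/\Lambda$ by $w$ at both ends, we obtain
$$y_k-y_{k-1}\le\theta\,(y_{k-1}+7\varepsilon-\gamma_{T_k}).\tag{7}$$

**All windows.** By (7), the $l$-th low window increases $y$ by at most $2\kappa_l$. A window that is not low decreases $y$ by at least $\varepsilon\kappa_l/Z$, and leaves $l$ unchanged.

It follows that $y_k\le w(s)+2\varepsilon$ for all $k$. Since $y_k\ge0$, it also follows that infinitely many windows are low. At the end of each low window, $\gamma_{T_k}\le w(s)+10\varepsilon$. Thus $c\le w+10\varepsilon=w+1/(4K)$.

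**Conclusion.** Take $\Lambda\ge\max\{K^2,KG_N/\eta\}$ with $\|u(G,\Lambda)/\Lambda-w\|\le1/(4K)$. Lemma 15 gives a stationary $X$ with
$$g_\mu(X)\ge w-\tfrac3{4K}\ge c-\tfrac1K\qquad\text{for all }\mu\in[1/\Lambda,K/\Lambda].$$
Since $K>1$ was arbitrary, $c$ is stable. ∎

## 6 Deciding what Markov strategies guarantee

We use Renegar's result [13] that first-order sentences over the reals with a fixed number of quantifier alternations can be decided in polynomial space.

**Proposition 17.** *For games with rational data, $m(s)$ is algebraic, and the following problems are in PSPACE.*

1. *Given $s$ and a rational $c$, is $m(s)\ge c$?*
2. *Given $s$, does Player 1 have an $\varepsilon$-optimal Markov strategy from $s$ for every $\varepsilon>0$?*

*The answer to the second problem is unchanged if she may also use finite public memory.*

*Proof.* By Fact 5 and the observations after Definition 11, $m(s)\ge c$ is equivalent to
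$$\forall K>1\ \ \exists\lambda\in(0,K^{-2}]\ \ \exists X\ \ \forall\mu\in[\lambda,K\lambda]\ \ \exists f\in\mathbb R^S:\quad (1)\text{ holds and }f(s)\ge c-1/K .$$
This formula has polynomial size, bounded degree and four quantifier blocks, which settles the first problem. With $c$ free, it defines $(-\infty,m(s)]$ over the rationals. So $m(s)$ is algebraic by Fact 2.

The same formula with $\mu=\lambda$ expresses $v(s)\ge c$, because $v$ is the limit of the discounted values [1, 11]. By Theorem 9, both versions of the second problem ask whether $m(s)=v(s)$. This is the sentence $\forall c\,\big(v(s)\ge c\Rightarrow m(s)\ge c\big)$, which again has a fixed number of alternations. ∎

## Appendix A. Proof of Lemma 15

Let $\lambda=1/\Lambda$ and $X=(x_s)_{s\in S}$.

**Splitting $u$.** The $N=n^2$ open intervals $(G_{i-1},G_i)$ are disjoint. The differences $|u(s)-u(s')|$ take at most $n(n-1)/2$ positive values. Choose $i$ such that none lies in $(G_{i-1},G_i)$, and put $D=G_{i-1}\ge1$ and $R=R_i=LD$.

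Every difference is either at most $D$ or at least $G_i>2D$. Hence $|u(s)-u(s')|\le D$ is an equivalence relation on $S$. Let $\psi(s)$ be the minimum of $u$ on the class of $s$, and let $\varphi=u-\psi\in[0,D]^S$. For $s$ and $s'$ in different classes,
$$\tfrac12|u(s)-u(s')|\le|\psi(s)-\psi(s')|\le2|u(s)-u(s')|.\tag{8}$$
We apply a slightly convex function to $\psi$:
$$\hat\psi(s)=\psi(s)+\eta\sum_{\ell\in\psi(S)}|\psi(s)-\ell| .$$

**One step.** Fix $s$ and $b$, and write $P=P_s(x_s,b)$. Define
$$e=r_s(x_s,b)-\lambda Pu+P\varphi-\varphi(s),$$
$$J=P\psi-\psi(s),\qquad \hat J=P\hat\psi-\hat\psi(s),\qquad H=P|\psi-\psi(s)| .$$
Then $|e|\le1+D\le2D$ and $|J|\le H$. Equation (4) gives
$$e+J\ge\operatorname{pen}_G(x_s,u)\ge0.\tag{9}$$
The summand $\ell=\psi(s)$ contributes $\eta H$ to $\hat J$. By convexity, each other summand contributes at least $\eta\operatorname{sgn}(\psi(s)-\ell)\,J$. Since $\eta n\le1/2$,
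$$\hat J\ge\rho J+\eta H\qquad\text{for some }\rho\in[\tfrac12,2].\tag{10}$$

We claim that
$$e+\kappa\hat J\ge-\eta\qquad\text{for all }\kappa\in[1/K,1].\tag{11}$$
Consider the pairs $(a,s')$ such that $s'$ is outside the class of $s$ and $p(s'\mid s,a,b)>0$. The *weight* of such a pair is $x_s(a)\,|u(s')-u(s)|$. At least one of three cases occurs.

- *Some weight is in $[1/R,R]$.* By (2), the penalty is at least $R$. So (9) gives $J\ge R-2D\ge R/2$, and (10) gives $\hat J\ge R/4\ge2KD$. Thus $e+\kappa\hat J\ge0$.
- *Some weight exceeds $R$.* By (8), $H\ge p_{\min}R/2$. By (9), $J\ge-2D$. So (10) gives $\hat J\ge\eta p_{\min}LD/2-4D\ge2KD$. Again $e+\kappa\hat J\ge0$.
- *All weights are below $1/R$.* By (8), $H\le2|A|/R\le\eta/3$. By (9), $e\ge-H$, and by (10), $\hat J\ge-2H$. Thus $e+\kappa\hat J\ge-3H\ge-\eta$.

This proves (11).

**Changing the discount rate.** Let $\mu\in[\lambda,K\lambda]$, $\kappa=\lambda/\mu$ and $h=\varphi+\kappa\hat\psi$. We have $\mu h-\lambda u=(\mu-\lambda)\varphi+\lambda(\hat\psi-\psi)$. Since $\Lambda\ge KG_N/\eta$ and $\psi\in[0,\Lambda]^S$,
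$$0\le\mu h-\lambda u\le K\lambda D+\eta n\le2\eta n .$$
Together with (11), this gives, for all $s$ and $b$,
$$r_s(x_s,b)+(1-\mu)Ph-h(s)=e+\kappa\hat J-P(\mu h-\lambda u)\ge-3\eta n .$$
Multiplying by $\mu$ shows that $f=\mu h-3\eta n$ satisfies (1). By Fact 5,
$$g_\mu(X)\ge f\ge\lambda u-3\eta n\ge\lambda u-\tfrac1{2K}.\qquad∎$$

## Appendix B. Proof of Lemma 16

Let $\delta'=\delta/(N|A|n^2)$. We treat the last argument of $u$ as one more parameter $G_{N+1}$, and put $R_{N+1}=LG_N$. Along any ladder, $R_1\le\dots\le R_{N+1}$.

**Iterated limits.** Let $d$ range over the $n^2$ functions $|u(s)-u(s')|$ of $(G_1,\dots,G_{N+1})$. Put $d_{N+1}=d$ and, for $j=N+1,\dots,1$,
$$d_{j-1}(G_1,\dots,G_{j-1})=\lim_{G_j\to\infty}d_j(G_1,\dots,G_j)\ \in[0,\infty].$$
By Fact 2 and downward induction, each $d_j$ is infinite on a semi-algebraic set and semi-algebraic elsewhere. As a function of $G_j$, it is therefore either eventually infinite, or eventually finite and monotone. In particular, all these limits exist.

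**A tree of parameters.** We build a finite tree whose nodes at depth $j$ are tuples $(G_1,\dots,G_j)$. A node at depth $j-1$ determines $R_j$ and the values $d_{j-1}$. We give it at least $R_j/\delta'$ children, such that the following holds for every $d$.

(i) If $d_{j-1}<\infty$, then at every child $|d_j-d_{j-1}|\le1$ and $G_j\ge2(d_{j-1}+N+1)$.

(ii) If $d_{j-1}=\infty$, then $d_j$ is either infinite at all children or finite at all children. In the latter case, its values are at least $2(N+1)$, and the values at two distinct children differ by a factor greater than $16R_j^2$.

For $j\le N$, it suffices to choose the values $G_j\ge4R_j$ one after the other, each large enough. The nodes at depth $N$ are then ladders. Let $\nu$ be the law of the ladder reached by moving to a uniformly random child at each step.

For $j=N+1$, the children are $G_{N+1}=\xi\Lambda$ with $\xi\in\Xi=\{z,z^2,\dots,z^k\}$. We take $k\ge R_{N+1}/\delta'$ for all of the finitely many ladders in the tree. If $d_N(G)=\infty$, then $d(G,\Lambda)\sim C\Lambda^\alpha$ with $\alpha>0$, by Fact 2. We take $z>1$ such that $z^\alpha>16R_{N+1}^2$ for all these pairs $(G,d)$. Then (i) and (ii) hold at the last level for all $\Lambda$ above some $\Lambda_0$.

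**The estimate.** Fix $\Lambda\ge\Lambda_0$, an index $1\le i\le N$, a function $d$ and a number $y\in[0,1]$. We show that, for a random branch,
$$\mathbb E\big[R_i\,\chi_i(y,d)\big]\le\delta'.\tag{12}$$
Let $j^*$ be the least $j\in\{0,\dots,N+1\}$ such that $d_j$ is finite on the branch. By (i), every $d_j$ with $j\ge j^*$ is finite and within $N+1$ of $d$.

If $j^*<i$, then (i) gives $d\le d_{i-1}+N+1\le G_i/2$. So $\chi_i(y,d)=0$ by (3).

Now let $j\ge i$. By (ii), the node at depth $j-1$ determines whether $j^*=j$. Condition on a node for which this holds. This also fixes $R_i\le R_j$. Since $d_j\ge2(N+1)$, we have $d_j/2\le d\le2d_j$. So, by (3), $\chi_i(y,d)>0$ requires
$$\frac1{4R_j}<y\,d_j<4R_j .$$
By (ii), at most one child satisfies this. The conditional expectation of $R_i\chi_i(y,d)$ is therefore at most $R_i\delta'/R_j\le\delta'$. The events $\{j^*=j\}$ are disjoint, so (12) follows.

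Finally, bound each maximum in Definition 14 by the corresponding sum. Applying (12) with $y=x(a)$ to each of the resulting $N|A|n^2$ terms proves the lemma. ∎

## Appendix C. Proof of Proposition 12

**Two rates with the same limit.** By Fact 2, the witnesses $\lambda(K)$ and $X(K)$ in Definition 11 can be chosen semi-algebraic in $K$. Then $\lambda(K)\sim CK^{-a}$ for some rational $a\ge2$. For rational $\theta\in(0,1)$, let
$$\mu_\theta(K)=\lambda(K)K^\theta,\qquad w_\theta=\lim_{K\to\infty}g_{\mu_\theta(K)}(X(K)).$$
The limit exists by Fact 2, and $w_\theta\ge c$. We show that $w_\theta$ is constant on some interval.

Fix an initial state and a pure stationary reply. By Cramer's rule, the discounted payoff is a quotient of two polynomials in $\mu$ whose coefficients are polynomials in $X$. Substitute $X(K)$ and $\mu_\theta(K)$. In each of the two polynomials, the term of degree $j$ is either eventually zero or equivalent to $C_jK^{e_j+j\theta}$, where $C_j$ and $e_j$ do not depend on $\theta$.

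Two exponents of different degrees coincide for only finitely many $\theta$. Take an open interval $I\subset(0,1)$ that avoids these values for all initial states and pure stationary replies.

On $I$, each payoff is either eventually zero or equivalent to $C'K^{e+j\theta}$, with $C'$, $e$ and $j\in\mathbb Z$ independent of $\theta$. Payoffs are bounded, so $e+j\theta\le0$ on $I$. This affine function is therefore either identically zero or negative throughout $I$. In both cases the limit does not depend on $\theta$. Taking the minimum over replies, $w_\theta$ equals a fixed vector $w\ge c$ for all rational $\theta\in I$.

**The strategy.** Choose rationals $\theta_2<\theta_1$ in $I$, with midpoint $\theta$. Put
$$K_t=t^{1/(a-\theta)},\qquad X_t=X(K_t),\qquad \alpha_t=\mu_{\theta_1}(K_t),\qquad\beta_t=\mu_{\theta_2}(K_t).$$
With $\delta=(\theta_1-\theta)/(a-\theta)\in(0,1)$, we have $\alpha_t\sim Ct^{-1+\delta}$ and $\beta_t\sim Ct^{-1-\delta}$. Let
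$$V_t=g_{\alpha_t}(X_t),\qquad W_t=g_{\beta_t}(X_t),\qquad U_t=V_t/\alpha_t=O(t^{1-\delta}).$$
Both $V_t$ and $W_t$ tend to $w$. By Fact 2, all coordinates of $V_t$, $W_t$ and $U_t$ are eventually monotone. Choose $t_0$ beyond that point, and such that
$$\|V_t-w\|\le\varepsilon,\quad\|W_t-w\|\le\varepsilon\quad(t\ge t_0),\qquad\sum_{t\ge t_0}\big(\beta_t+\|W_{t+1}-W_t\|\big)\le\varepsilon .$$
We renumber the stages so that play starts at stage $t_0$. The Markov strategy $\sigma$ plays $X_t$ at stage $t$.

Fix an initial state $s$ and a strategy $\tau$. Write $\mathbb E_t$ for the expectation given the history up to $s_t$. No implicit constant below depends on $s$ or $\tau$. Fact 5 gives
$$\mathbb E_t[W_t(s_{t+1})]\ge W_t(s_t)-\beta_t,\qquad\mathbb E_t[V_t(s_{t+1})]\ge V_t(s_t)-\alpha_t,\tag{13}$$
$$\mathbb E_t\big[r_t+U_t(s_{t+1})-V_t(s_{t+1})\big]\ge U_t(s_t).\tag{14}$$

**Expected averages.** Let $Y_t=W_t(s_t)$. By (13), $Y_t$ is a bounded submartingale up to deterministic errors of total size at most $\varepsilon$. Hence it converges almost surely to some $Y_\infty$, and $\mathbb E[Y_t]\ge w(s)-2\varepsilon$ for $t_0\le t\le\infty$.

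Let $D_t$ be the random variable inside the brackets of (14), minus its conditional expectation. Then
$$r_t\ge V_t(s_{t+1})+U_t(s_t)-U_t(s_{t+1})+D_t .$$
When we sum over $t$, the $U$-terms telescope up to the variation of $U_t$, whose coordinates are monotone. Therefore
$$\sum_{t_0\le t<T}r_t\ \ge\ \sum_{t_0\le t<T}V_t(s_{t+1})+\sum_{t_0\le t<T}D_t-O(T^{1-\delta}).\tag{15}$$
We have $V_t(s_{t+1})\ge Y_{t+1}-2\varepsilon$ and $\mathbb E[D_t]=0$. So the expected average reward is at least $c(s)-5\varepsilon$ for all large horizons, uniformly in $s$ and $\tau$.

**Pathwise averages.** Let $q_t$ be the expected conditional variance of $V_t(s_{t+1})$. Since $V_t\in[0,1]^S$, (13) gives $(\mathbb E_t[V_t(s_{t+1})])^2\ge V_t(s_t)^2-2\alpha_t$. Hence
$$q_t\le\mathbb E[V_t(s_{t+1})^2]-\mathbb E[V_t(s_t)^2]+2\alpha_t .$$
The sequence $V_t$ has bounded variation, so $\sum_{T\le t<2T}q_t=O(T^\delta)$. Moreover, $\mathbb E[D_t^2]=O(1+q_t/\alpha_t^2)$. It follows that
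$$\sum_{T\le t<2T}\frac{\mathbb E[D_t^2]}{t^2}=O(T^{-1}+T^{-\delta}).$$
Summing over dyadic $T$ gives $\sum_t\mathbb E[D_t^2]/t^2<\infty$. By the strong law of large numbers for martingales, $\frac1T\sum_{t_0\le t<T}D_t\to0$ almost surely.

Since $V_t(s_{t+1})\to Y_\infty$, inequality (15) gives $\liminf_T\bar r_T\ge Y_\infty$ almost surely. Thus $\mathbb E[\liminf_T\bar r_T]\ge c(s)-2\varepsilon$. Replacing $\varepsilon$ by $\varepsilon/5$ completes the proof. ∎
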